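\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\projdim}{proj\,dim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\id}{id}
\newcommand{\NN}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\LL}{\mathbb L}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\xb}{\mathbf x}

\begin{document}

\title{Expansions of multigraded modules via Koszul homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

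\begin{abstract}
Bayati and Herzog determined the graded Betti numbers, the regularity and the projective dimension of the expansion of a multigraded module. We derive their theorem, in a multigraded refinement, from one change of basis in a Koszul complex. We also give a short construction of their minimal free resolution.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we give a short proof of the theorem of Bayati and Herzog \cite{BH} on the homological invariants of expansions. Let $S=K[x_1,\ldots,x_n]$, and let $S^*$ be the polynomial ring in which each $x_k$ has been replaced by a block of variables $x_{k1},\ldots,x_{ki_k}$. The expansion $I^*\subseteq S^*$ of a monomial ideal $I\subseteq S$ arises when each $x_k$ in the generators of $I$ is replaced by the ideal $P_k=(x_{k1},\ldots,x_{ki_k})$. For an edge ideal this means duplicating vertices. For example, if $I=(x_1x_2)$ and $i_1=i_2=2$, then $I^*=(x_{11},x_{12})(x_{21},x_{22})$ is the edge ideal of a $4$-cycle.

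The idea of the proof can be seen in this example. In the multidegree of $x_{11}x_{12}x_{21}$, the Koszul complex of $I^*$ is a graded piece of the Koszul complex of $I$ on the sequence $x_1,x_1,x_2$. Subtracting the second element from the first gives the sequence $0,x_1,x_2$, whose Koszul homology consists of two shifted copies of $\Tor^S(K,I)$. The same argument works for every module and every multidegree.

Bayati and Herzog extend the operation to a functor $M\mapsto M^*$ on multigraded modules, and they compute the Betti numbers, regularity and projective dimension of $M^*$ in \cite[Theorem 4.2]{BH}. To do so they resolve the ideals $P_k^a$ by the complexes of \cite{EK,HT}, construct compatible liftings of the inclusions between these ideals, and show by a spectral sequence that the resulting double complex resolves $M^*$ \cite[Theorem 3.8]{BH}. Herzog, Moghimipor and Yassemi \cite{HMY} follow the same plan for a wider class of ideals; they obtain compatibility by choosing liftings for consecutive inclusions and composing them. Our proof of \cite[Theorem 4.2]{BH} needs no liftings, no double complex and no information about the resolution of $P_k^a$, not even its linearity. Its two tools are classical: restricting a Koszul complex to one multidegree, as in Hochster's formula (see \cite[Theorem 1.34]{MS}), and splitting off redundant elements of a sequence (see \cite[Section 1.6]{BrH}). For symmetric monomial ideals, Murai and Raicu \cite{MR} obtain from the Koszul complex a decomposition of $\Tor$ similar in shape to ours.

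In Section 1 we describe $M^*$ degree by degree. Section 2 contains the Koszul computation, Proposition~\ref{tor}, and the theorem of Bayati and Herzog, Theorem~\ref{main}. In Section 3, which is independent of Section 2, we also recover their minimal free resolution. There we keep their double complex, but build it from the complex of boxes of Nagel and Reiner \cite{NR} (see also \cite{Si}), for which the liftings are chain maps and are compatible by their very definition. We include a proof that this complex is acyclic.

\section{The multigraded components of $M^*$}

In this section we recall the expansion functor and determine the components of $M^*$.

The field $K$ is arbitrary, and the positive integers $i_1,\ldots,i_n$ are fixed. All modules are finitely generated. As in \cite{BH}, a multigraded $S$-module has its degrees in $\NN^n$. For $\ab=(a(1),\ldots,a(n))\in\NN^n$ we put $|\ab|=\sum_k a(k)$ and $\supp(\ab)=\{k: a(k)>0\}$. Let $\pi\colon S^*\to S$ be the $K$-algebra map with $\pi(x_{k\ell})=x_k$. We index the multidegrees over $S^*$ by the monomials $w\in S^*$, and define $\bar w\in\NN^n$ by $\pi(w)=\xb^{\bar w}$. Thus the ideal
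\[
(\xb^\ab)^*=P_1^{a(1)}\cdots P_n^{a(n)}
\]
is spanned by the monomials $w$ with $\bar w\geq\ab$ componentwise.

The functor is defined in \cite[Section 2]{BH} as follows. Identify a multigraded free module $F=\bigoplus_jS(-\ab_j)$ with $\bigoplus_j(\xb^{\ab_j})$, and put $F^*=\bigoplus_j(\xb^{\ab_j})^*$. Each nonzero entry of a multigraded map $\varphi$ of free modules is then a scalar times an inclusion $(\xb^\ab)\subseteq(\xb^\bb)$. The corresponding entry of $\varphi^*$ is the same scalar times the inclusion $(\xb^\ab)^*\subseteq(\xb^\bb)^*$. Finally, if $M=\Coker\varphi$, then $M^*=\Coker\varphi^*$.

\begin{Lemma}
\label{components}
There are identifications $(M^*)_w=M_{\bar w}$, natural in $M$, under which multiplication by $x_{k\ell}$ becomes multiplication by $x_k$. In particular, $M\mapsto M^*$ is exact.
\end{Lemma}

\begin{proof}
Let $E(M)$ be the multigraded $S^*$-module with $E(M)_w=M_{\bar w}$, on which $x_{k\ell}\colon E(M)_w\to E(M)_{x_{k\ell}w}$ is multiplication by $x_k$. The functor $E$ is exact, since exactness is checked degree by degree. For $M=(\xb^\ab)$ the space $E(M)_w$ is $K\pi(w)$ if $\bar w\geq\ab$, and is zero otherwise. Sending $\pi(w)\in E(M)_w$ to $w$ therefore gives an isomorphism $E(M)\cong(\xb^\ab)^*$, compatible with inclusions of principal ideals. So $E$ agrees with expansion on free modules and the maps between them. Being exact, it also agrees with expansion on their cokernels.
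\end{proof}

\section{Homological invariants of $M^*$}

In this section we express the Koszul homology of $M^*$ through that of $M$, and read off the invariants of $M^*$.

Recall that the Koszul complex of $M$ on a sequence $f_1,\ldots,f_r$ of monomials is $\bigwedge V\otimes_KM$, where $V$ has a $K$-basis $e_1,\ldots,e_r$ with $\deg e_s=\deg f_s$. Its differential is
\[
v_1\wedge\cdots\wedge v_j\otimes m\longmapsto
\sum_{s=1}^j(-1)^{s-1}v_1\wedge\cdots\wedge\widehat{v_s}\wedge\cdots\wedge v_j\otimes f(v_s)m,
\]
where $f$ is the $K$-linear map with $f(e_s)=f_s$. If the sequence consists of all the variables of the ring, the homology is $\Tor(K,M)$; see \cite[Section 1.6]{BrH}.

For a set $\tau$ of variables of $S^*$, let $x_\tau$ be their product. Borrowing notation from \cite{HT}, for a monomial $u\in S^*$ we put
\[
\set(u)=\{x_{k\ell}:\ x_{k\ell'}\text{ divides }u\text{ for some }\ell'>\ell\}.
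\]

\begin{Proposition}
\label{tor}
For every multigraded $S$-module $M$, every monomial $w\in S^*$ and every $j$,
\[
\Tor_j^{S^*}(K,M^*)_w\cong\bigoplus_{(u,\tau)}\Tor^S_{j-|\tau|}(K,M)_{\bar u},
\]
where the sum runs over all factorizations $w=ux_\tau$ with $\tau\subseteq\set(u)$.
\end{Proposition}

\begin{proof}
Let $Y$ be the set of variables dividing $w$. For $y\in Y$ let $y'$ be the last element of $Y$ in the block of $y$, and let $D=\{y\in Y:y\neq y'\}$. If $w=ux_\tau$ and $\tau\subseteq\set(u)$, then $\tau\subseteq D$. Conversely, if $\tau\subseteq D$, then every $y'$ divides $u=w/x_\tau$, so $\tau\subseteq\set(u)$. Hence the sum is indexed by the subsets $\tau$ of $D$.

By Lemma~\ref{components}, the degree $w$ part of the Koszul complex of $M^*$ on the variables of $S^*$ is
\[
\bigoplus_{\sigma\subseteq Y}e_\sigma\otimes(M^*)_{w/x_\sigma}
=\bigoplus_{\sigma\subseteq Y}e_\sigma\otimes M_{\bar w-\overline{x_\sigma}},
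\qquad e_\sigma=\bigwedge_{y\in\sigma}e_y,
\]
and as a complex this is the degree $\bar w$ part of the Koszul complex of $M$ on the sequence $(\pi(y))_{y\in Y}$. In the latter complex replace $e_y$ by $e_y-e_{y'}$ for all $y\in D$. This change of basis preserves $\NN^n$-degrees, and $f(e_y-e_{y'})=0$. The other basis elements are mapped by $f$ to the variables $x_k$ with $k\in\supp(\bar w)$, each occurring once.

So the complex is a direct sum, over $\tau\subseteq D$, of copies of the Koszul complex of $M$ on $(x_k)_{k\in\supp(\bar w)}$, shifted by $|\tau|$ in homological degree and by $\overline{x_\tau}$ in multidegree. In degree $\bar w$, the copy indexed by $\tau$ contributes its part of degree $\bar u$, where $u=w/x_\tau$. This part does not change when the remaining variables $x_k$ are added to the sequence, because for them $\bar u(k)=0$, and $M$ is $\NN^n$-graded. Its homology is therefore $\Tor^S(K,M)_{\bar u}$.
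\end{proof}

From now on $M$ is a nonzero multigraded $S$-module, and
\[
\FF\colon\ 0\to F_p\xrightarrow{\varphi_p}\cdots\xrightarrow{\varphi_2}F_1\xrightarrow{\varphi_1}F_0\to0,
\qquad F_i=\bigoplus_jS(-\ab_{ij}),
\]
is its minimal multigraded free resolution.

\begin{Theorem}[{Bayati--Herzog \cite[Theorem 4.2]{BH}}]
\label{main}
The expansion $M^*$ has the following invariants:
\begin{enumerate}
\item[(i)] $\beta_{jd}(M^*)=\sum_{i=0}^p\beta_{j-i,d}(F_i^*)$ for all $j$ and $d$, and the same formula holds for the multigraded Betti numbers;
\item[(ii)] $\reg M^*=\reg M$;
\item[(iii)] $\projdim M^*=\max_{i,j}\{i+\sum_{k\in\supp(\ab_{ij})}(i_k-1)\}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Taking dimensions in Proposition~\ref{tor} gives the identity
\begin{equation}
\label{series}
\sum_{j,w}\beta_{j,w}(M^*)\,t^jw
=\sum_{i=0}^pt^i\sum_u\beta_{i,\bar u}(M)\,u\prod_{y\in\set(u)}(1+ty)
\end{equation}
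of polynomials with nonnegative integer coefficients, where $u$ and $w$ run over the monomials of $S^*$.

(i) The free module $F_i$ has $\beta_{0,\ab}(F_i)=\beta_{i,\ab}(M)$ and no higher Betti numbers. Applying (\ref{series}) to $F_i$, we see that the inner sum on the right of (\ref{series}) is $\sum_{j,w}\beta_{j,w}(F_i^*)t^jw$. Now compare coefficients, and sum over the monomials $w$ of degree $d$.

(ii) Every term $t^jw$ of $t^iu\prod_y(1+ty)$ satisfies $\deg w-j=|\bar u|-i$, and every $\ab\in\NN^n$ is of the form $\bar u$. Hence
\begin{equation}
\label{rows}
\{d-j:\beta_{jd}(M^*)\neq0\}=\{d-i:\beta_{id}(M)\neq0\}.
\end{equation}
The largest elements of these sets are $\reg M^*$ and $\reg M$.

(iii) The degree of (\ref{series}) in $t$ is the maximum of $i+|\set(u)|$ over all $i$ and $u$ such that $\bar u=\ab_{ij}$ for some $j$. If $\bar u=\ab$, then $|\set(u)|\leq\sum_{k\in\supp(\ab)}(i_k-1)$, with equality for $u=\prod_kx_{ki_k}^{a(k)}$.
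\end{proof}

Equation (\ref{rows}) also yields \cite[Corollary 4.3]{BH}:

\begin{Corollary}
The Betti diagrams of $M$ and $M^*$ have their nonzero entries in the same rows. In particular, if one of the two modules has a $d$-linear resolution, then so does the other.
\end{Corollary}

\begin{Remark}
Formula (\ref{series}) is easily evaluated. In a block of $m$ variables there are $\binom{a+\ell-2}{\ell-1}$ monomials $u$ of degree $a\geq1$ whose last variable is the $\ell$-th one, and for them $|\set(u)|=\ell-1$. Moreover,
\begin{align*}
\sum_{\ell=1}^m\binom{a+\ell-2}{\ell-1}\binom{\ell-1}{q}
&=\binom{a+q-1}{q}\sum_{\ell=1}^m\binom{a+\ell-2}{a+q-1}\\
&=\binom{a+q-1}{q}\binom{a+m-1}{a+q}.
\end{align*}
Setting all variables of $S^*$ equal to $s$, we find that $\beta_{jd}(M^*)$ is the coefficient of $t^js^d$ in
\[
\sum_{i,\ab}\beta_{i,\ab}(M)\,t^is^{|\ab|}\prod_{k\in\supp(\ab)}\
\sum_{q=0}^{i_k-1}\binom{a(k)+q-1}{q}\binom{a(k)+i_k-1}{a(k)+q}(st)^q.
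\]
For $M=(\xb^\ab)$ this is \cite[Proposition 4.1]{BH}. In particular, the known Betti numbers of $P_k^a$ (see \cite{EK}) are a consequence of the proof rather than an ingredient.
\end{Remark}

\section{A minimal free $S^*$-resolution of $M^*$}

Theorem~\ref{main} does not describe the differentials in the resolution of $M^*$. In this section we obtain them by substituting commuting chain maps $\rho_1,\ldots,\rho_n$ for the variables in the matrices of $\FF$.

We begin with one block. Let $R=K[y_1,\ldots,y_m]$ and $P=(y_1,\ldots,y_m)$. Let $\LL$ be the Koszul complex on $y_1,\ldots,y_m$ with its term $R$ removed. It has a basis element $[\sigma]$, of homological degree $|\sigma|-1$ and multidegree $\prod_{\ell\in\sigma}y_\ell$, for each nonempty $\sigma\subseteq\{1,\ldots,m\}$, and
\[
\partial[\sigma]=\sum_{\ell\in\sigma}(-1)^{|\{r\in\sigma:\,r<\ell\}|}\,y_\ell\,[\sigma\setminus\{\ell\}],
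\qquad[\emptyset]=0.
\]
Let $\varepsilon\colon\LL\to R$ be the chain map with $\varepsilon[\{\ell\}]=y_\ell$ and $\varepsilon[\sigma]=0$ for $|\sigma|>1$. A \emph{box} is a basis element
\[
[\sigma_1]\otimes\cdots\otimes[\sigma_a]\in\LL^{\otimes a}
\quad\text{with $\max\sigma_r\leq\min\sigma_{r+1}$ for all $r<a$},
\]
the tensor power being taken over $R$. The condition is inherited by nonempty subsets of the $\sigma_r$, so the boxes span a subcomplex $\BB^a$, with $\BB^0=R$. This is the complex of boxes \cite{NR} of $P^a$. For $a\geq1$, applying $\varepsilon$ to the last factor gives a chain map
\[
\rho=\id\otimes\,\varepsilon\colon\BB^a\to\BB^{a-1},
\qquad\text{and}\qquad\rho(\BB^a)\subseteq P\,\BB^{a-1}.
\]

\begin{Lemma}
\label{boxes}
With the augmentation $\rho^a\colon\BB^a\to P^a\subseteq R$, the complex $\BB^a$ is a minimal multigraded free resolution of $P^a$.
\end{Lemma}

\begin{proof}
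Minimality is clear. We show by induction on $a$ that $(\BB^a)_w\to(P^a)_w$ is a quasi-isomorphism for every monomial $w$. This is trivial if $a=0$ or $w=1$. Otherwise let $\ell$ be the least index with $y_\ell\mid w$. The complex $(\BB^a)_w$ has a $K$-basis indexed by the boxes whose multidegree divides $w$. In this basis its differential is that of $\BB^a$ with all variables set equal to $1$.

The boxes with $\sigma_1=\{\ell\}$ span a subcomplex $U$. Since no index smaller than $\ell$ occurs, $z\mapsto[\{\ell\}]\otimes z$ is an isomorphism $(\BB^{a-1})_{w/y_\ell}\to U$. It lifts the isomorphism $y_\ell\colon(P^{a-1})_{w/y_\ell}\to(P^a)_w$. By induction it therefore suffices to show that $(\BB^a)_w/U$ is exact.

A box with $\ell\notin\sigma_1$ does not involve $\ell$ at all, so these boxes span a subcomplex $Z$ of $(\BB^a)_w$. Adjoining $\ell$ to $\sigma_1$ is a bijection $h$ from them onto the boxes with $\{\ell\}\subsetneq\sigma_1$. Hence $(\BB^a)_w/U=Z\oplus hZ$ as a vector space. The differential of $hz$ either deletes $\ell$, which gives $z$, or deletes another index, with the sign opposite to the one it has in $\partial z$. If $\sigma_1$ is a singleton, deleting its element gives a term in $U$. Thus, modulo $U$,
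\[
\partial hz=z-h\partial z\qquad\text{for all }z\in Z.
\]
If $z+hz'$ is a cycle, with $z,z'\in Z$, then the $Z$-component of its boundary is $\partial z+z'=0$. So $z+hz'=z-h\partial z=\partial hz$ is a boundary.
\end{proof}

Write $\BB_k^a$ for the complex of boxes of the $k$-th block, and for $\ab\in\NN^n$ put
\[
\BB^\ab=\BB_1^{a(1)}\otimes_K\cdots\otimes_K\BB_n^{a(n)}.
\]
Let $\rho_k$ act as $\rho$ on the $k$-th factor. These chain maps commute, since they act on different factors. So for $\bb\leq\ab$ the monomial $\rho^{\ab-\bb}=\prod_k\rho_k^{a(k)-b(k)}$ is a well-defined chain map $\BB^\ab\to\BB^\bb$. By Lemma~\ref{boxes} and the K\"unneth formula over the field $K$, the map $\rho^\ab\colon\BB^\ab\to(\xb^\ab)^*$ is a minimal multigraded free $S^*$-resolution.

Now replace in $\FF$ each summand $S(-\ab)$ by $\BB^\ab$, and each matrix entry $\lambda\xb^{\ab-\bb}$ by $\lambda\rho^{\ab-\bb}$. This substitution respects products of matrices, so the resulting chain maps $d$ satisfy $d^2=0$. We obtain a double complex $\CC$ whose $i$-th column $\CC_i=\bigoplus_j\BB^{\ab_{ij}}$ is a minimal free resolution of $F_i^*$. Its total complex $T(\CC)$ has the differential $d+(-1)^i\partial$ on $\CC_i$.

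\begin{Theorem}[{cf.\ \cite[Theorem 3.8]{BH}}]
\label{resolution}
The complex $T(\CC)$ of multigraded free $S^*$-modules resolves $M^*$ minimally.
\end{Theorem}

\begin{proof}
Since $\rho^\bb\rho^{\ab-\bb}=\rho^\ab$, the augmentations $\CC_i\to F_i^*$ define a chain map $T(\CC)\to\FF^*$. It is a quasi-isomorphism on each column. Adding one column at a time and using the five lemma, we see that it is a quasi-isomorphism. By Lemma~\ref{components}, $\FF^*$ is acyclic with $H_0(\FF^*)=M^*$, so $T(\CC)$ resolves $M^*$. The entries of $\partial$ and of the $\rho_k$ lie in the graded maximal ideal of $S^*$. So do those of $d$, because the matrices of $\FF$ have no nonzero constant entries.
\end{proof}

\begin{Remark}
The double complex $\CC$ is isomorphic to that of \cite{BH}, so Theorem~\ref{resolution} is their Theorem 3.8 written in other bases. Indeed, their double complex arises by the same substitution, with $\BB^a$ replaced by the Eliahou--Kervaire resolution $\GG(P^a)$ and $\rho$ replaced by a lifting $\psi\colon\GG(P^a)\to\GG(P^{a-1})$ of the inclusion. Like $\rho$, the map $\psi$ sends a basis element of multidegree $w$ either to zero or to $y$ times a basis element, where $y$ is the last variable dividing $w$.

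Choose multigraded isomorphisms $\theta_a\colon\GG(P^a)\to\BB^a$ of minimal resolutions which lift the identity of $P^a$. It suffices to show that the chain map $\delta=\rho\theta_a-\theta_{a-1}\psi$, which lifts the zero map, vanishes. As the resolutions are linear, each $\theta_a$ sends a basis element to a $K$-linear combination of boxes of the same multidegree. Hence for a basis element $g$ we have $\delta(g)=yz$, where $y$ is a variable and $z$ is a $K$-linear combination of boxes. By induction on the homological degree, $yz$ is killed by the differential (by the augmentation in degree $0$), and therefore so is $z$. Thus $z$ is a boundary. It follows that $z\in P\,\BB^{a-1}$, and so $z=0$.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{BH} S. Bayati and J. Herzog, Expansions of monomial ideals and multigraded modules, Rocky Mountain J. Math. \textbf{44} (2014), 1781--1804. Statement numbers refer to arXiv:1205.3599.

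\bibitem{BrH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{EK} S. Eliahou and M. Kervaire, Minimal resolutions of some monomial ideals, J. Algebra \textbf{129} (1990), 1--25.

\bibitem{HMY} J. Herzog, R. Moghimipor and S. Yassemi, Generalized mixed product ideals, arXiv:1403.3513.

\bibitem{HT} J. Herzog and Y. Takayama, Resolutions by mapping cones, Homology Homotopy Appl. \textbf{4} (2002), 277--294.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial commutative algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{MR} S. Murai and C. Raicu, An equivariant Hochster's formula for $\mathfrak S_n$-invariant monomial ideals, arXiv:2012.13732.

\bibitem{NR} U. Nagel and V. Reiner, Betti numbers of monomial ideals and shifted skew shapes, Electron. J. Combin. \textbf{16} (2009), no.~2, R3.

\bibitem{Si} A. Sinefakopoulos, On Borel fixed ideals generated in one degree, J. Algebra \textbf{319} (2008), 2739--2760.

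\end{thebibliography}

\end{document}
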